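\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title[A short proof of the joint similarity theorem]
{A short proof of the joint similarity theorem for noncommutative varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Popescu's theorem on joint similarity to parts of the universal model of a noncommutative variety $\cV^m_{f,\cP}$. The proof rests on the identity
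$$(1+t+\cdots+t^{N-1})^m(1-t)^m=(1-t^N)^m.$$
It needs neither a Tauberian lemma nor an induction through the intermediate defect operators. The fact that the model is a pure element of the variety, an input to the original proof, comes out as a corollary. We also recover the accompanying theorems on Berezin transforms and the similarity criteria of Sz.-Nagy, Rota, and Paulsen type.
\end{abstract}

\maketitle

\section*{Introduction}

We write $B(\cH)$ for the bounded operators on a complex Hilbert space $\cH$. Tuples $A,T\in B(\cH)^n$ are {\it jointly similar} when a single invertible operator $Y$ satisfies $A_i=Y^{-1}T_iY$ for every $i$.

For $n=1$, the subject begins with Sz.-Nagy's description \cite{SzN} of the operators similar to unitaries. Rota \cite{R} showed that, up to similarity, every operator of spectral radius less than one is a restriction of a backward shift. Foia\c s \cite{Fo} and de Branges and Rovnyak \cite{BR} identified these restrictions up to unitary equivalence, and Agler \cite{Ag} did the same for weighted Bergman shifts. Paulsen \cite{Pa} characterized similarity to a contraction by complete boundedness.

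Popescu \cite{Po} carried these similarity results over to noncommutative varieties. His setting is as follows. Let $\FF_n^+$ be the free monoid with generators $g_1,\ldots,g_n$ and neutral element $g_0$. For a word $\alpha=g_{i_1}\cdots g_{i_k}$, put $|\alpha|:=k$ and $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. Fix an integer $m\geq1$, a set $\cP$ of noncommutative polynomials, and a positive regular free holomorphic function $f=\sum_{|\alpha|\geq 1}a_\alpha X_\alpha$. The only properties of $f$ that we use are $a_\alpha\geq0$ and $a_{g_i}>0$. When $\sum a_\alpha A_\alpha A_\alpha^*$ converges weakly, set
$$
\Phi_{f,A}(X):=\sum_{|\alpha|\geq1}a_\alpha A_\alpha XA_\alpha^*,\qquad X\in B(\cH),
$$
and
$$
C(f,A)^+:=\{Q\in B(\cH):\ (id-\Phi_{f,A})^s(Q)\geq0\ \text{ for }\ s=0,1,\ldots,m\}.
$$
Let $C_{pure}(f,A)^+$ consist of those $Q\in C(f,A)^+$ for which $\Phi_{f,A}^k(Q)\to0$ strongly. The variety $\cV^m_{f,\cP}(\cH)$ is the set of $T\in B(\cH)^n$ such that $I\in C(f,T)^+$ and $p(T)=0$ for all $p\in\cP$. Such a $T$ is {\it pure} if $I\in C_{pure}(f,T)^+$. The variety has a universal model $B=(B_1,\ldots,B_n)$, whose definition is recalled in Section 1.

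The central result of \cite{Po} is its Theorem 3.2 (we use the numbering of the arXiv version). For a tuple $A$ annihilated by $\cP$, it asserts the equivalence of three conditions:
\begin{enumerate}
\item[(i)] $(A_1^*,\ldots,A_n^*)$ is jointly similar to the restriction of $(B_1^*\otimes I_\cH,\ldots,B_n^*\otimes I_\cH)$ to an invariant subspace;
\item[(ii)] $C_{pure}(f,A)^+$ contains an invertible operator $Q$;
\item[(iii)] $\sum_k\binom{k+m-1}{m-1}\Phi_{f,A}^k(R)$ is bounded and invertible for some $R\geq0$.
\end{enumerate}
The original proof has three ingredients. For (i) $\Rightarrow$ (ii), it imports from \cite{Po-Berezin} the theorem that the model is a pure element of the variety. For (ii) $\Rightarrow$ (iii), it uses a summation formula with remainder
$$
\sum_{j=0}^{m-1}\binom{k+j}{j}\Phi_{f,A}^{k+1}(id-\Phi_{f,A})^j(Q).
$$
The coefficients grow with $k$, so a Tauberian lemma \cite[Lemma 1.3]{Po} is needed to pass to the limit. For (iii) $\Rightarrow$ (i), it uses two lemmas on Berezin kernels.

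The closest later work known to us is also due to Popescu. In \cite[Theorems 1.2 and 1.3]{Po-sim}, which concern polydomains, he avoids the Tauberian lemma by summing $m$ nested infinite telescoping series, one for each defect operator, and rearranging the result. In \cite[Theorem 1.3]{Po-univ}, he shows that every operator intertwining a tuple with a weighted backward shift on the Fock space is a Berezin kernel. Ball and Bolotnikov \cite{BB1}, \cite{BB2} develop a parallel theory, in which the series in (iii) is an observability gramian.

In Section 1, we prove the theorem in full generality, with two simplifications. First, we approximate $(1-t)^{-m}$ by $(1+t+\cdots+t^{N-1})^m$ rather than by its Taylor polynomials. The remainder is then a combination of $\Phi_{f,A}^N(Q),\ldots,\Phi_{f,A}^{mN}(Q)$ with {\it constant} coefficients, and it tends to zero by hypothesis. Thus (ii) $\Rightarrow$ (iii) takes one finite identity and one limit, and the intermediate defect operators do not appear. Second, we read (ii) directly off the series in (iii), so the theorem about the model is no longer needed.

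The remaining step, (i) $\Leftrightarrow$ (iii), is not new in substance. For $\cP=\{0\}$ it is contained in \cite[Theorem 1.3]{Po-univ}, and $\cP$ is handled as in \cite[Lemma 1.2]{Po}. We prove it using the adjoint of the Berezin kernel, as Arveson \cite{Ar} does for the $d$-shift; in that form the intertwining relations require no calculation. We also note that products of finite geometric sums occur in \cite[Section 1]{Po-poly}, for the first order defect of several commuting maps. Our identity is the case in which all the maps coincide.

In Section 2, we deduce the two correspondences between cones and Berezin transforms \cite[Theorems 1.5 and 2.2]{Po}. In Section 3, we prove the other similarity theorems \cite[Theorems 3.5, 3.7, and 3.10]{Po}. The arguments of these two sections are condensed forms of Popescu's and play no part in the proof of the main theorem. We end with an example showing that the Paulsen type criterion fails for $m\geq2$, a case left open in \cite{Po}. The decomposition and triangulation results of \cite{Po} are not discussed.

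\bigskip

\section{The cone $C_{pure}(f,A)^+$ and similarity to parts of the universal model}

This section contains the whole proof of the main theorem. We recall the model, describe the elements of the pure cone, and then specialize to the invertible ones.

Define numbers $c_k$ and $b_\alpha$ by the formal expansions
$$
(1-t)^{-m}=\sum_{k=0}^\infty c_kt^k,\qquad
\sum_{k=0}^\infty c_kf^k=\sum_{\alpha\in\FF_n^+}b_\alpha X_\alpha.
$$
Then $c_k=\binom{k+m-1}{m-1}$ is nondecreasing in $k$, $b_{g_0}=1$, and $b_\alpha>0$. Since $c_{k-1}\leq c_k$, multiplying the second series by $f$ does not increase any coefficient, that is,
\begin{equation}\label{ab}
\sum_{\beta\gamma=\alpha,\ |\beta|\geq1}a_\beta b_\gamma\leq b_\alpha,\qquad \alpha\in\FF_n^+.
\end{equation}
The full Fock space $F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, and we write $1:=e_{g_0}$. The weighted shifts $W_ie_\alpha:=(b_\alpha/b_{g_i\alpha})^{1/2}e_{g_i\alpha}$ are bounded by \eqref{ab}, and
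\begin{equation}\label{basis}
e_\alpha=\sqrt{b_\alpha}\,W_\alpha1,\qquad\alpha\in\FF_n^+.
\end{equation}
Let $\cM_\cP$ be the closed span of the vectors $W_\alpha p(W)W_\beta1$, where $p\in\cP$ and $\alpha,\beta\in\FF_n^+$. Put $\cN_\cP:=\cM_\cP^\perp$, assumed nonzero as in \cite{Po}. The {\it universal model} is the tuple $B_i:=P_{\cN_\cP}W_i|_{\cN_\cP}$. Since $W_i\cM_\cP\subseteq\cM_\cP$, we have
\begin{equation}\label{quot}
P_{\cN_\cP}W_i=B_iP_{\cN_\cP},\qquad i=1,\ldots,n.
\end{equation}

Call $A\in B(\cH)^n$ {\it admissible} if $\sum a_\alpha A_\alpha A_\alpha^*$ converges weakly and $p(A)=0$ for all $p\in\cP$. For such a tuple we abbreviate
$$
\Phi:=\Phi_{f,A},\qquad \Delta:=id-\Phi.
$$
A series of positive operators converges, weakly and strongly, exactly when its partial sums are bounded. For $X\geq0$ and $h\in\cH$, the definition of $\Phi$ gives
\begin{equation}\label{power}
\langle\Phi^k(X)h,h\rangle=\sum_{\gamma_1,\ldots,\gamma_k}a_{\gamma_1}\cdots a_{\gamma_k}
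\langle XA_{\gamma_1\cdots\gamma_k}^*h,A_{\gamma_1\cdots\gamma_k}^*h\rangle.
\end{equation}
Nonnegative numbers may be summed in any order. Hence $\Phi^k$ may be applied term by term to a convergent series of positive operators, and
\begin{equation}\label{two}
\sum_{k=0}^\infty c_k\Phi^k(R)=\sum_{\alpha\in\FF_n^+}b_\alpha A_\alpha RA_\alpha^*,\qquad R\geq0,
\end{equation}
where each side converges if the other does.

\begin{theorem}\label{factor}
Let $A\in B(\cH)^n$ be admissible. For $Q\in B(\cH)$, the conditions below are equivalent.
\begin{enumerate}
\item[(a)] $Q=LL^*$ for some Hilbert space $\cD$ and some bounded operator $L:\cN_\cP\otimes\cD\to\cH$ with $L(B_i\otimes I_\cD)=A_iL$, $i=1,\ldots,n$.
\item[(b)] $Q\in C_{pure}(f,A)^+$.
\item[(c)] $Q=\sum_{k=0}^\infty c_k\Phi^k(R)$ for some $R\geq0$.
\end{enumerate}
When they hold, $R=\Delta^m(Q)$, and $\cD$ may be taken to be either $\cH$ or $\overline{R^{1/2}\cH}$.
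\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (c). Put $R:=\Delta^m(Q)\geq0$ and write $(1+t+\cdots+t^{N-1})^m=\sum_kc_{k,N}t^k$. The coefficients $c_{k,N}$ are nonnegative and increase to $c_k$ as $N\to\infty$. Multiply this polynomial by $(1-t)^m$, substitute $\Phi$ for $t$, and evaluate at $Q$:
$$
\sum_kc_{k,N}\Phi^k(R)=(id-\Phi^N)^m(Q)=Q+\sum_{j=1}^m(-1)^j\binom mj\Phi^{jN}(Q).
$$
The right side tends strongly to $Q$. Monotone convergence, applied to the quadratic forms on the left, gives (c).

(c) $\Rightarrow$ (b). Applying $\Phi^j$ term by term, we get
$$
0\leq\Phi^j(Q)=\sum_{k\geq j}c_{k-j}\Phi^k(R)\leq\sum_{k\geq j}c_k\Phi^k(R).
$$
The last sum is the tail of a convergent series, so $\|\Phi^j(Q)h\|^2\leq\|Q\|\langle\Phi^j(Q)h,h\rangle\to0$ for each $h\in\cH$. The numbers $c_{k-j}$ are the coefficients of $t^j(1-t)^{-m}$. Taking finite linear combinations, we find that $\Delta^s(Q)=\sum_kd_k\Phi^k(R)$, where $\sum_kd_kt^k=(1-t)^{s-m}$. For $s\leq m$ all $d_k$ are nonnegative, which proves (b). For $s=m$ we obtain $\Delta^m(Q)=R$.

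(a) $\Leftrightarrow$ (c). Consider first (a) with $W$ and $F^2(H_n)$ in place of $B$ and $\cN_\cP$. The vectors $W_\alpha1\otimes y$ span a dense subspace of $F^2(H_n)\otimes\cD$. Therefore a bounded operator $L$ satisfies $L(W_i\otimes I)=A_iL$ for all $i$ if and only if there is a bounded $C:\cD\to\cH$ with
$$
L(W_\alpha1\otimes y)=A_\alpha Cy,\qquad\alpha\in\FF_n^+,\ y\in\cD.
$$
By \eqref{basis}, this says that $L$ is the row $[\sqrt{b_\alpha}A_\alpha C]_{\alpha\in\FF_n^+}$. Such a row is bounded exactly when $\sum b_\alpha A_\alpha CC^*A_\alpha^*$ converges, and the sum is then $LL^*$. The equivalence with (c) now follows from \eqref{two}: given $C$, take $R:=CC^*$; given $R$, take $C:=R^{1/2}|_\cD$, with either choice of $\cD$ in the statement.

Every such $L$ vanishes on $\cM_\cP\otimes\cD$, because
$$
L(W_\alpha p(W)W_\beta1\otimes y)=A_\alpha p(A)A_\beta Cy=0,\qquad p\in\cP.
$$
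By \eqref{quot}, the intertwiners for $W$ are therefore precisely the intertwiners for $B$, extended by zero. This extension does not change $LL^*$.
\end{proof}

The main theorem \cite[Theorem 3.2]{Po} is the case in which $Q$ is invertible.

\begin{theorem}\label{main}
For an admissible $A\in B(\cH)^n$, the conditions below are equivalent.
\begin{enumerate}
\item[(i)] There are a closed subspace $\cG\subseteq\cN_\cP\otimes\cH$, invariant under every $B_i^*\otimes I_\cH$, and an invertible $Y:\cH\to\cG$ with
$$
A_i^*=Y^{-1}[(B_i^*\otimes I_\cH)|_\cG]Y,\qquad i=1,\ldots,n.
$$
\item[(ii)] Some invertible $Q\in C(f,A)^+$ satisfies $\Phi_{f,A}^k(Q)\to0$ strongly.
\item[(iii)] For some $R\geq0$ and some constants $0<a\leq b$,
$$
aI\leq\sum_{k=0}^\infty\binom{k+m-1}{m-1}\Phi_{f,A}^k(R)\leq bI.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) says that some operator $K:\cH\to\cN_\cP\otimes\cH$ is bounded below and satisfies $KA_i^*=(B_i^*\otimes I_\cH)K$; here $\cG$ is the range of $K$ and $Yh=Kh$. Put $L:=K^*$, and note that $K$ is bounded below exactly when $LL^*$ is invertible. Thus (i), (ii), and (iii) say that some invertible $Q$ satisfies, respectively, (a) with $\cD=\cH$, (b), and (c) of Theorem \ref{factor}.
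\end{proof}

Since $Y^*Y=Q$, condition (iii) yields a similarity with $\|Y\|\|Y^{-1}\|\leq\sqrt{b/a}$. The choice $R=I$ gives the Rota type model theorem \cite[Corollary 3.3]{Po}. The choice $Q=I$ gives \cite[Corollary 3.4]{Po}, together with the properties of the model on which the original proof relied.

\begin{corollary}\label{model}
The model $B$ is a pure element of $\cV^m_{f,\cP}(\cN_\cP)$. A tuple $T\in B(\cH)^n$ is a pure element of $\cV^m_{f,\cP}(\cH)$ if and only if there are a Hilbert space $\cD$ and an isometry $K:\cH\to\cN_\cP\otimes\cD$ with $KT_i^*=(B_i^*\otimes I_\cD)K$ for all $i$. One may take for $\cD$ the closure of the range of $(id-\Phi_{f,T})^m(I)$.
\end{corollary}

\begin{proof}
The operators $W_\beta W_\beta^*$ are diagonal, and \eqref{ab} says that $\sum a_\beta W_\beta W_\beta^*\leq I$. Also, $p(W)$ has its range in $\cM_\cP$ for $p\in\cP$. By \eqref{quot}, $B$ is admissible, and so is every compression of $B\otimes I_\cD$ to a co-invariant subspace. The criterion is now the equivalence (a) $\Leftrightarrow$ (b) for $A=T$, $Q=I$, and $L=K^*$. It applies to $T=B$ with $\cD=\CC$ and $K=I$.
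\end{proof}

\bigskip

\section{Berezin transforms and the cones $C_{pure}(f,A)^+$ and $C_{rad}(f,A)^+$}

Here we translate Theorem \ref{factor} into statements about completely positive maps. Let $A$ be admissible, let $D\in C_{pure}(f,A)^+$, and put $R:=\Delta^m(D)$. The operator $L$ constructed above from $C=R^{1/2}$ has adjoint
$$
L^*h=\sum_{\alpha\in\FF_n^+}\sqrt{b_\alpha}\,e_\alpha\otimes R^{1/2}A_\alpha^*h,\qquad h\in\cH,
$$
which is the Berezin kernel of \cite{Po}. The associated {\it Berezin transform} is
$$
{\bf B}_{A,D}[\chi]:=L(\chi\otimes I)L^*,\qquad\chi\in B(\cN_\cP).
$$
This map is completely positive and $w^*$-continuous, has norm $\|D\|$, and sends $B_\alpha B_\beta^*$ to $A_\alpha DA_\beta^*$.

Let $\cS$ and $\cS^{w^*}$ be the norm closed and the $w^*$-closed span of the operators $B_\alpha B_\beta^*$. We call a $B(\cH)$-valued linear map $\varphi$ on either space an {\it $A$-map} if it is completely positive and $\varphi(B_\alpha B_\beta^*)=A_\alpha\varphi(I)A_\beta^*$ for all $\alpha,\beta\in\FF_n^+$. We write $f^k=\sum_\alpha a_{k,\alpha}X_\alpha$.

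\begin{theorem}\label{normal}
Let $A$ be admissible. Evaluation at $I$ is a bijection from the $w^*$-continuous $A$-maps on $\cS^{w^*}$ onto $C_{pure}(f,A)^+$. Its inverse sends $D$ to the restriction of ${\bf B}_{A,D}$.
\end{theorem}

\begin{proof}
By continuity, such a map $\varphi$ is determined by $D:=\varphi(I)$. It remains to check that $D$ lies in the pure cone. The series $\Phi_{f,B}^k(I)=\sum_\alpha a_{k,\alpha}B_\alpha B_\alpha^*$ is $w^*$-convergent, so $\varphi(\Phi_{f,B}^k(I))=\Phi^k(D)$. By Corollary \ref{model}, $\Delta^s(D)\geq0$ for $0\leq s\leq m$, and $\Phi^k(D)$ decreases to $0$ weakly, hence strongly.
\end{proof}

Let $C_{rad}(f,A)^+$ be the set of $D\in C(f,A)^+$ that belong to $C(f,rA)^+$ for all $r<1$ close enough to $1$. The domain defined by $f$ and $m$ is called {\it radial} if $I\in C_{rad}(f,W)^+$. When $m=1$, we have $C_{rad}(f,A)^+=C(f,A)^+$, and the domain is always radial.

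\begin{theorem}\label{radial}
Let $A$ be admissible. Suppose that the domain is radial and that the polynomials in $\cP$ are homogeneous. Evaluation at $I$ is a bijection from the $A$-maps on $\cS$ onto $C_{rad}(f,A)^+$. Its inverse sends $D$ to the map
$$
\chi\mapsto\lim_{r\uparrow1}{\bf B}_{rA,D}[\chi],\qquad \chi\in\cS,
$$
and the limit exists in norm.
\end{theorem}

\begin{proof}
An $A$-map is bounded, so it is determined by its value at $I$. Let $D\in C_{rad}(f,A)^+$. By homogeneity, $rA$ is admissible for $0<r<1$. Since $\Phi_{f,rA}(D)\leq r^2D$, we have $D\in C_{pure}(f,rA)^+$ for $r$ close to $1$. The completely positive maps ${\bf B}_{rA,D}$ all have norm $\|D\|$ and send $B_\alpha B_\beta^*$ to $r^{|\alpha|+|\beta|}A_\alpha DA_\beta^*$. Hence they converge in norm at each point of $\cS$, and the limit is an $A$-map with value $D$ at $I$.

Conversely, let $\varphi$ be an $A$-map and put $D:=\varphi(I)$. For $0<r<1$, the series $\Phi_{f,rB}^k(I)=\sum_\alpha a_{k,\alpha}r^{2|\alpha|}B_\alpha B_\alpha^*$ converges in norm, because its terms with $|\alpha|\geq N$ add up to at most $r^{2N}I$. Therefore
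$$
(id-\Phi_{f,rA})^s(D)=\varphi\big((id-\Phi_{f,rB})^s(I)\big),\qquad 0\leq s\leq m.
$$
The argument of $\varphi$ is the compression of $(id-\Phi_{f,rW})^s(I)$ to $\cN_\cP$, so it is positive for $r$ close to $1$. Thus $D\in C(f,rA)^+$ for these $r$. By \eqref{power}, $\Phi_{f,rA}^k(D)$ increases to $\Phi^k(D)$ as $r\uparrow1$, so $D\in C(f,A)^+$ as well.
\end{proof}

\bigskip

\section{Joint similarity criteria of Sz.-Nagy, Rota, and Paulsen type}

We turn to similarity to elements of the variety that need not be pure. In this section $A$ is admissible, and $Q>0$ means that $Q$ is positive and invertible. We use the standard equality $\|\Phi^k\|=\|\Phi^k(I)\|$ for positive maps \cite{Pa-book}, and call $\Phi$ {\it power bounded} if these norms are bounded. The first lemma is a change of variables. The second is \cite[Lemma 1.3(i)]{Po}, proved essentially as in \cite[Proposition 1.1]{Po-poly}.

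\begin{lemma}\label{change}
The tuple $A$ is jointly similar to some $T\in\cV^m_{f,\cP}(\cH)$ if and only if $C(f,A)^+$ contains some $Q>0$. In that case $\Phi$ is power bounded. Moreover, $T$ can be chosen with $(id-\Phi_{f,T})^m(I)$ zero (respectively, invertible) if and only if $Q$ can be chosen with $\Delta^m(Q)$ zero (respectively, invertible).
\end{lemma}

\begin{proof}
For an invertible $Z\in B(\cH)$, put $T_i:=Z^{-1}A_iZ$ and $Q:=ZZ^*$. Every $Q>0$ arises in this way. The tuple $T$ is admissible, and $Z\Phi_{f,T}(X)Z^*=\Phi(ZXZ^*)$. Hence
$$
Z\,(id-\Phi_{f,T})^s(I)\,Z^*=\Delta^s(Q),\qquad s\geq0,
$$
which gives the equivalences. If $Q\in C(f,A)^+$, then $\Phi^k(I)\leq\|Q^{-1}\|\Phi^k(Q)\leq\|Q^{-1}\|Q$.
\end{proof}

\begin{lemma}\label{convex}
Let $\Phi$ be power bounded and $Q=Q^*$. If $\Delta^m(Q)\geq0$, then $\Delta^s(Q)\geq0$ for $1\leq s\leq m$. If $\Delta^m(Q)=0$, then $\Phi(Q)=Q$.
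\end{lemma}

\begin{proof}
Suppose that $s\geq2$ and $\Delta^s(Q)\geq0$. For $h\in\cH$, the sequence $x_k:=\langle\Phi^k\Delta^{s-2}(Q)h,h\rangle$ is bounded and convex, hence nonincreasing. Thus $\langle\Delta^{s-1}(Q)h,h\rangle=x_0-x_1\geq0$, and the first claim follows by descending from $s=m$. For the second, apply the first to $Q$ and to $-Q$.
\end{proof}

\begin{theorem}\label{nagy}
The conditions below are equivalent.
\begin{enumerate}
\item[(i)] $A$ is jointly similar to some $T\in\cV^m_{f,\cP}(\cH)$ with $(id-\Phi_{f,T})^m(I)=0$.
\item[(ii)] For some constants $0<c\leq d$, we have $cI\leq\Phi^k(I)\leq dI$ for all $k\geq1$.
\item[(iii)] $\Phi$ is power bounded and $\Delta^m(Q)=0$ for some $Q>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the two lemmas, each of (i) and (iii) is equivalent to the existence of $Q>0$ with $\Phi(Q)=Q$. Given such a $Q$, apply $\Phi^k$ to $\|Q\|^{-1}Q\leq I\leq\|Q^{-1}\|Q$ to obtain (ii).

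Assume (ii). The means $Q_N:=\frac1N\sum_{k=1}^N\Phi^k(I)$ lie between $cI$ and $dI$, so they have a weak cluster point $Q>0$. Also $\|\Phi(Q_N)-Q_N\|\leq d/N$. The series $\sum a_\alpha\langle XA_\alpha^*h,A_\alpha^*h\rangle$ converges uniformly for $\|X\|\leq d$, so $\Phi$ is weakly continuous on that ball. Hence $\Phi(Q)=Q$.
\end{proof}

The joint spectral radius of $A$ is $r_f(A):=\lim_k\|\Phi^k(I)\|^{1/2k}$.

\begin{theorem}\label{rota}
The conditions below are equivalent.
\begin{enumerate}
\item[(i)] $A$ is jointly similar to some $T\in\cV^m_{f,\cP}(\cH)$ with $(id-\Phi_{f,T})^m(I)>0$.
\item[(ii)] $\Phi$ is power bounded and $\Delta^m(Q)>0$ for some $Q\geq0$.
\item[(iii)] $r_f(A)<1$.
\item[(iv)] $\|\Phi^k(I)\|\to0$.
\item[(v)] $\Phi$ is power bounded and, for some $R>0$, the equation $\Delta^m(X)=R$ has a solution $X\geq0$.
\end{enumerate}
When they hold, the equation $\Delta^m(X)=R$ has exactly one solution for each $R>0$. It is the norm convergent sum $X=\sum_kc_k\Phi^k(R)$, and $X>0$.
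\end{theorem}

\begin{proof}
Condition (v) restates (ii). Since $r_f(A)^2$ is the spectral radius of $\Phi$ on $B(\cH)$, conditions (iii) and (iv) are equivalent. Lemma \ref{change} gives (i) $\Rightarrow$ (ii).

Assume (ii). By Lemma \ref{convex}, $Q\in C(f,A)^+$, and therefore
$$
Q\geq\Delta(Q)\geq\cdots\geq\Delta^m(Q)>0.
$$
Lemma \ref{change} now yields (i). Moreover, $\Phi(Q)\leq\theta Q$ for some $\theta\in(0,1)$. Thus $\Phi^k(I)\leq\theta^k\|Q^{-1}\|Q$, which proves (iv).

Assume (iii). Then $\Phi$ is power bounded and $\Delta^m$ is invertible, its inverse being the norm convergent series $\sum_kc_k\Phi^k$. For $R>0$ we have $\Delta^{-m}(R)\geq R$. This proves (v) and the last assertion.
\end{proof}

Let $\cA_n(\cV^m_{f,\cP})$ be the norm closed unital algebra generated by $B_1,\ldots,B_n$. The last part of the next result uses Paulsen's theorem \cite{Pa}, \cite{Pa-book}, as does \cite{Po}: if $\Psi$ is a unital completely bounded homomorphism from an operator algebra into $B(\cH)$, then $Y\Psi(\cdot)Y^{-1}$ is completely contractive for some invertible $Y$.

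\begin{theorem}\label{paulsen}
The first two conditions below are equivalent. If $m=1$ and the polynomials in $\cP$ are homogeneous, all three are.
\begin{enumerate}
\item[(i)] $A$ is jointly similar to some $T\in\cV^m_{f,\cP}(\cH)$.
\item[(ii)] $\Phi$ is power bounded and $\Delta^m(Q)\geq0$ for some $Q>0$.
\item[(iii)] The rule $q(B)\mapsto q(A)$, for polynomials $q$, defines a completely bounded map $\Psi$ on $\cA_n(\cV^m_{f,\cP})$.
\end{enumerate}
\end{theorem}

\begin{proof}
The two lemmas give (i) $\Leftrightarrow$ (ii). Let $m=1$ and let $\cP$ consist of homogeneous polynomials. Under (ii), Theorem \ref{radial} provides an $A$-map $\varphi$ with $\varphi(I)=Q$, and $\Psi:=\varphi(\cdot)Q^{-1}$ satisfies (iii). Under (iii), choose $Y$ by Paulsen's theorem and put $T_i:=YA_iY^{-1}$. The finite sections of the row $[\sqrt{a_\alpha}B_\alpha]$ are contractions, hence so are those of $[\sqrt{a_\alpha}T_\alpha]$. Thus $T\in\cV^1_{f,\cP}(\cH)$.
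\end{proof}

The introduction of \cite{Po} leaves open whether (iii) implies (i) for radial varieties with $m\geq2$. The next example shows that it does not. The obstruction is of a familiar kind; compare the necessary conditions for hypercontractivity of weighted shifts in \cite{JKX}.

\begin{example}
Let $m\geq2$, $n=1$, $f=X$, and $\cP=\{0\}$. Then $Be_k=(c_k/c_{k+1})^{1/2}e_{k+1}$ for $k\geq0$. Let $A=S$ be the unweighted shift on the same basis. The weights of $B$ tend to $1$, so $S^{*N}q(B)S^N\to q(S)$ in norm for each polynomial $q$. Hence $\Psi$ is well defined and completely contractive.

Suppose that $C(f,S)^+$ contains some $Q>0$. Since $S^kQS^{*k}\to0$ strongly, Theorem \ref{factor} gives $Q=\sum_kc_kS^kRS^{*k}$ with $R\geq0$. Then
$$
\|Q\|\geq\langle Qe_k,e_k\rangle\geq c_k\langle Re_0,e_0\rangle=c_k\langle Qe_0,e_0\rangle,\qquad k\geq0.
$$
This is impossible, because $c_k\to\infty$. By Lemma \ref{change}, $S$ is not similar to any element of the variety.
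\end{example}

\bigskip

\end{document}
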